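# Leptonic μ- and τ-decays: the T-odd spectrum function at O(α²) with full mass dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a polarized muon into a polarized electron is described by six spectrum functions. Five are known at O(α) for arbitrary lepton masses. The sixth, the T-odd function $G_6$, has been taken to vanish in QED. We show that it does not: electron–photon rescattering in the radiative channel generates it at O(α²). We calculate this contribution analytically, keeping the full electron mass dependence. We also give closed formulas for small electron mass, for the threshold region and for the integrated spectrum function. The average normal polarization in muon decay is $9\times10^{-7}$, four orders of magnitude above the previous Standard Model value. Close to threshold the chiral suppression disappears and the polarization reaches about $2\times10^{-4}$. The results also apply to leptonic τ-decays.

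## 1 Introduction

Fischer, Groote, Körner and Mauser [1] calculated the O(α) corrections to the spectrum functions $G_1,\dots,G_5$ of polarized muon decay, keeping the spin and the mass of the electron. They found no imaginary parts in the loop contributions and concluded that the remaining function $G_6$ vanishes in the Standard Model.

Later work at higher orders has concerned observables summed over the electron spin. The O(α²) corrections are known for the energy spectrum [2], for the muon spin asymmetry [3] and in fully differential form [4]. Logarithmic terms are known beyond that order [5].

The function $G_6$ determines the electron polarization $P^N$, also called $P_{T_2}$, normal to the plane of the electron momentum and the muon spin. It is used to test time reversal invariance and to constrain complex couplings [6]. The measured average is $(-3.7\pm7.7\pm3.4)\times10^{-3}$ [7].

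The closest earlier calculation is that of Braguta [8]. He argued from unitarity that QED does not contribute to $P^N$. From weak rescattering he obtained an effective coupling ${\rm Im}\,g^S_{RR}=4\times10^{-11}$, and a polarization of the same order.

That unitarity argument holds for the final state $e\nu\bar\nu$. The electron spectrum, however, also contains the final state $e\gamma\nu\bar\nu$, in which the electron and the photon can rescatter. This mechanism is known to produce T-odd effects in $K\to\mu\nu\gamma$ [9] and in radiative β-decay [10], and we take the idea from there. One-loop corrections to radiative muon decay have been calculated [11], but to our knowledge not their contribution to $G_6$.

Here we obtain the complete O(α²) value of $G_6$ for arbitrary masses. This carries the calculation of [1] one order further for this function, and supplies the leading QED term of the only spectrum function for which none was known. The O(α²) corrections to $G_{3,4,5}$ are not treated.

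Sec. 2 fixes the notation and identifies the source of $G_6$. Secs. 3 and 4 give the tree and rescattering amplitudes. The main result is in Sec. 5. Sec. 6 treats small electron mass, and Sec. 7 concludes. Two Appendices contain the traces and the integrals.

## 2 General structure of the spin-dependent rate

We write all formulas for $\mu^-\to e^-\bar\nu_e\nu_\mu$ and set $m_\mu=1$. In the notation of [1],

$$
\frac{d\Gamma}{dx\,d\cos\theta_P}=\beta x\,\Gamma_0\Big[G_1+G_2P\cos\theta_P+G_3\cos\theta+G_4P\cos\theta_P\cos\theta
+P\sin\theta_P\sin\theta\,(G_5\cos\chi+G_6\sin\chi)\Big].\tag{1}
$$

Here $\Gamma_0=G_F^2m_\mu^5/192\pi^3$, $x=2E_e/m_\mu$, and β is the electron velocity. The electron moves along axis 3. The muon polarization is $P(\sin\theta_P,0,\cos\theta_P)$, and $(\theta,\chi)$ are the angles of the electron spin axis. Photons are summed over. The normal polarization is

$$
P^N=\frac{G_6\,P\sin\theta_P}{G_1+G_2P\cos\theta_P}.\tag{2}
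$$

With $y=m_e/m_\mu$ we abbreviate

$$
z=y^2,\quad D=1-z,\quad h=1-x+z,\quad \Delta=\beta x,\quad a=\frac{x+\Delta}{2},\quad b=\frac{x-\Delta}{2},
$$

$$
\lambda_1=\ln z,\qquad\lambda_2=\ln\frac ab,\qquad\lambda_3=\ln\frac{1-a}{1-b}.\tag{3}
$$

Thus $ab=z$ and $(1-a)(1-b)=h$.

The couplings are real, so $G_6$ requires an absorptive part. Through O(α²) there are three kinds of contribution.

- The amplitude for $e\nu\bar\nu$ has no absorptive part at any order of QED, since nothing can scatter into a single on-shell electron [8].
- Final states with two photons or with an extra charged pair occur only at tree level.
- The one-loop amplitude for $e\gamma\nu\bar\nu$ has one cut, through the intermediate state $e\gamma$. The thresholds in its other channels are not reached.

The O(α²) term of $G_6$ is therefore the interference of this single cut with the radiative tree amplitude.

Let $p,q,k$ be the momenta of the muon, electron and photon. Put $K=q+k$ and $Q=p-K$, and define

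$$
\sigma=2q\cdot k,\qquad\rho=2p\cdot k,\qquad s=K^2=z+\sigma,\qquad v=2p\cdot K=x+\rho .\tag{4}
$$

Then $Q^2=h-\rho+\sigma$. At fixed $x$ the photon phase space is the triangle

$$
b\rho\le\sigma\le a\rho,\qquad\rho-\sigma\le h.\tag{5}
$$

## 3 Tree level amplitudes

We use the charge retention form of the interaction and two-component spinors [12]. A four-vector $u$ is represented by the matrix $u=u_\alpha\hat\sigma^\alpha=u^0+\vec u\cdot\vec{\hat\sigma}$. A tilde denotes the adjugate matrix, so that ${\rm Tr}(\tilde uu')=2u\cdot u'$.

Every amplitude is a sum of terms $u_e^\dagger A\hat\sigma^\alpha Bu_\mu$ with $2\times2$ matrices $A$ and $B$. After integration over the neutrinos, the product of a term $(A,B)$ with the conjugate of $(A_0,B_0)$ is

$$
(Q_\alpha Q_\beta-Q^2g_{\alpha\beta})\,{\rm Tr}\big[(\tilde q-y\tilde s_e)A\hat\sigma^\alpha B(\tilde p-\tilde s_\mu)B_0^\dagger\hat\sigma^\beta A_0^\dagger\big].\tag{6}
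$$

For unit matrices and $k=0$ this is the Born value of the bracket in (1). It gives, for example, $G_1=x(3-2x)-(4-3x)z$ and $G_5=-2yh$, as in [1].

We normalize photon polarization vectors by $\epsilon\cdot\epsilon^*=-1/2$, and write ε for the vector that multiplies an emission amplitude. For radiative decay, (6) is then summed over the photon helicity and integrated with the measure

$$
\frac{\alpha}{2\pi\Delta}\int d\sigma\,d\rho .\tag{7}
$$

The Dirac equation reduces the two emission diagrams to

$$
S\,\hat\sigma^\alpha+\frac{\epsilon\tilde k}{\sigma}\hat\sigma^\alpha+\hat\sigma^\alpha\frac{\tilde k\epsilon}{\rho},\qquad S=\frac{2q\cdot\epsilon}{\sigma}-\frac{2p\cdot\epsilon}{\rho}.\tag{8}
$$

Choose a Lorentz frame in which

$$
k=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad q=\begin{pmatrix}z/\sigma&0\\0&\sigma\end{pmatrix},\quad p=\begin{pmatrix}p_1&r\\r&\rho\end{pmatrix},\quad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\tag{9}
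$$

with $p_1=(x-z\rho/\sigma)/\sigma$ and $r^2=p_1\rho-1$. Taking $\epsilon_-=E$ and $\epsilon_+=E^\dagger$ gives $S=r/\rho$ and

$$
(A_-,B_-)=\Big(S+\frac E\sigma,\;1\Big),\qquad(A_+,B_+)=\Big(1,\;S+\frac{E^\dagger}{\rho}\Big).\tag{10}
$$

As a check of the normalization, for $x\sim y\to0$ these formulas give $G_1^{(\alpha)}\simeq5\alpha\lambda_2/(12\pi\Delta)$. This is the leading term of the result in [1].

## 4 Electron–photon rescattering

Let $q'$ and $k'$ be the momenta on the cut, so that $q'+k'=K$. Define

$$
\tau=2q\cdot k',\qquad t=2k\cdot k'=\sigma-\tau,\qquad\rho'=2p\cdot k'.
$$

In the frame (9) write $k'=\phi\phi^\dagger$, where $\phi=(c,d)^T$, $|d|^2=t$ and $c^2=1-st/\sigma^2$ with $c$ real. We take $\epsilon'_-=\phi\,(0,1)/c$ and $\epsilon'_+=\epsilon_-'^{\dagger}$. The tree amplitudes for the intermediate state are

$$
(A'_-,B'_-)=\Big(\Sigma+\frac N\sigma,\;1\Big),\qquad(A'_+,B'_+)=\Big(1,\;\Sigma^*+\frac{N^\dagger}{\rho'}\Big),\tag{11}
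$$

where $N=\phi\,(-d,c)$ and $\Sigma=[c(\rho-\rho')-rd]/(\rho'd^*)$.

In the two-component formalism, the Compton amplitude together with the sum over the intermediate electron spin is a matrix $-8\pi\alpha\,C_{ij}/(\sigma\tau)$ that multiplies $A'_j$ from the left. Here $j$ and $i$ are the intermediate and final photon helicities. With $\epsilon=\epsilon_i$ and $\epsilon'=\epsilon'_{-j}$, the direct, crossed and contact diagrams give

$$
\frac{C_{ij}}{\sigma\tau}=\frac{(2q\cdot\epsilon+\epsilon\tilde k)(2q'\cdot\epsilon'+k'\tilde\epsilon')}{\sigma}-\frac{(2q\cdot\epsilon'-\epsilon'\tilde k')(2q'\cdot\epsilon-k\tilde\epsilon)}{\tau}-2\epsilon\cdot\epsilon'.\tag{12}
$$

Explicitly,

$$
C_{++}=c\sigma(c\sigma+d^*N),\quad C_{--}=c\sigma(c\sigma+d^*E),\quad C_{+-}=-z\,d^{*2},\quad C_{-+}=-d^2q\tilde q'.\tag{13}
$$

The forward amplitude has the Thomson value $-8\pi\alpha$, which fixes the overall sign.

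Let $\langle\cdots\rangle$ denote the average over the direction of $k'$ in the rest frame of $K$. The two-body phase space is $\sigma/8\pi s$. By unitarity, the absorptive term added to $A_i\hat\sigma^\alpha B_i$ is

$$
-\frac{i\alpha}{2s}\sum_j\Big\langle\frac1\tau\,C_{ij}A'_j\,\hat\sigma^\alpha B'_j\Big\rangle .\tag{14}
$$

To extract $G_6$ we put $s_\mu$ along axis 1 and $s_e$ along axis 2 in the muon rest frame. Integration over the photon azimuth retains only the part antisymmetric in these two axes. For any matrices $M$ and $M'$,

$$
\tfrac12{\rm Tr}\big[M\hat\sigma_1M'\hat\sigma_2-M\hat\sigma_2M'\hat\sigma_1\big]=-\frac i\Delta\big[{\rm Tr}(\tilde qM)\,{\rm Tr}(\tilde pM')-(p\leftrightarrow q)\big].\tag{15}
$$

The bracket on the right is Lorentz invariant and can be evaluated in the frame (9). For $u=p,q$ define

$$
X_u=\sum_jB'_j\,\tilde u\,C_{ij}A'_j,\qquad Y_u=A_i^\dagger\,\tilde u\,B_i^\dagger .
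$$

Combining (6), (7), (14) and (15) gives

$$
G_6=-\frac{\alpha^2}{2\pi}\,\frac{y}{\Delta^2}\,I,\qquad I=\int\frac{d\sigma\,d\rho}{s}\Big\langle\frac{H_Q-2Q^2H_g}{\tau}\Big\rangle ,\tag{16}
$$

with

$$
H_Q=\sum_i{\rm Re}\big[{\rm Tr}(X_qQ)\,{\rm Tr}(Y_pQ)-(p\leftrightarrow q)\big],\qquad H_g=\sum_i{\rm Re}\big[{\rm Tr}(X_q\tilde Y_p)-(p\leftrightarrow q)\big].
$$

The imaginary parts of the traces drop out because the average is symmetric under $d\to d^*$.

The traces are listed in Appendix A. Introduce $\kappa=2s\rho/\sigma-v$, $\eta=\rho v/\sigma-2$ and

$$
Z_1=2rc\,{\rm Re}\,d=\rho-\rho'-\frac{t\kappa}{\sigma},\qquad Z_2=\rho Z_1-2r^2t=\rho(\rho-\rho')-t\eta .\tag{17}
$$

The helicity sums are then

$$
\rho H_Q=D\Big\{\tau Z_2+\sigma Z_1(\sigma-\rho-\rho')+\frac{t}{2\rho'}\big[(D+Q^2)\sigma Z_1+(D-Q^2)Z_2\big]\Big\},\tag{18}
$$

$$
\begin{aligned}
\rho H_g={}&\tau Z_2-\sigma Z_1\Big(\rho+\rho'+\tau-\frac t2\Big)+t\Big[x\Big(\tau-\frac\sigma2\Big)-\frac{\sigma\tau}{2}+t\Big(z+\frac{3z\rho}{\sigma}+\frac\rho2\Big)\Big]\\
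&+\frac{t}{\rho'}\Big[\sigma Z_1+\Big(z+\frac{v-\tau}{2}\Big)Z_2+\frac{\tau\rho-tx}{2}\Big(\tau-x-\frac{\rho t}{\sigma}\Big)-\frac{z\rho vt}{\sigma}\Big].
\end{aligned}\tag{19}
$$

The factor $D$ in (18) is a useful check. The divergence of the weak current has scalar and pseudoscalar couplings $1-y$ and $1+y$, and a parity-odd correlation must be proportional to their product. The factor emerges only after the helicity combinations are added.

## 5 The O(α²) spectrum function

In the terms without $1/\rho'$ we average over the phase of $d$, which sends $Z_1\to0$ and $Z_1^2\to2r^2c^2t$. Under the average we then have

$$
\rho\,(H_Q-2Q^2H_g)\;\to\;t\Big[W_0+W_1\frac t\sigma+\frac1{\rho'}\Big(U_0+U_1\frac t\sigma+U_2\frac{t^2}{\sigma^2}\Big)\Big],
$$

where

$$
\begin{aligned}
W_0&=-\tfrac12D^2(\sigma+\rho)+Q^2\big[(\tfrac12D+v)(\rho-\sigma)+2\sigma+2z\rho+\sigma^2\big],\\
W_1&=-2zr^2(D-2Q^2)-Q^2\big[\sigma^2-2(x-z)\sigma+6z\rho\big],\\
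U_0&=-\rho W_0,\qquad U_2=-Q^2\sigma^2(2+v),\\
U_1&=-\tfrac12D\sigma\big[D(\kappa+\eta)+Q^2(\kappa-\eta)\big]\\
&\quad-Q^2\big\{\sigma[4x+4z+v^2-\sigma(2+\rho+v)]-\rho[v^2+4z(1+v)]\big\}.
\end{aligned}\tag{20}
$$

All averages containing $1/\rho'$ follow from one generating function. With $n=(1,\hat n)$,

$$
\ell(\zeta)\equiv\frac{\sigma^2}{s}\Big\langle\frac1{\rho'(\tau+\zeta t)}\Big\rangle=\int\frac{d\Omega_n}{4\pi}\,\frac{1}{(p\cdot n)\,[(q+\zeta k)\cdot n]}=\frac{\ln(u_+/u_-)}{u_+-u_-},\tag{21}
$$

where $u_\pm$ are the roots of $u^2-(x+\zeta\rho)u+z+\zeta\sigma$. The middle expression is Lorentz invariant and is evaluated in the muon rest frame. In particular $\ell(0)=\lambda_2/\Delta$. Expanding at $\zeta=1$ gives

$$
\frac\sigma s\Big\langle\frac{t^m}{\rho'}\Big\rangle=\frac{(-\sigma)^m}{m!}\,\ell^{(m)}(1).
$$

The other averages are elementary, since $t$ is uniformly distributed on $[0,\sigma^2/s]$. With $\psi=\ln(s/z)$ we obtain

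$$
\begin{aligned}
I=\int\frac{d\sigma\,d\rho}{\sigma\rho}\Big\{&(U_0+U_1+U_2)\big[\ell(0)-\ell(1)\big]+(U_1+U_2)\,\ell'(1)-\tfrac12U_2\,\ell''(1)\\
&+(W_0+W_1)\Big(\psi-\frac\sigma s\Big)-W_1\frac{\sigma^2}{2s^2}\Big\}.
\end{aligned}\tag{22}
$$

For soft photons the curly bracket vanishes as the third power of the photon energy, so no infrared regulator is needed.

The integration over (5) is carried out in Appendix B. **Our main result is Eq. (16) with**

$$
\begin{aligned}
I={}&-z\big[7D+(5-z)x\big]T_1+2z(2x-1-3z)\,T_2\\
&-F(a)\,(J_a+\lambda_3\ln a)+F(b)\,(J_b-\lambda_3\ln b)+\big[f_1-F(x-1)\big]J_0\\
&+f_2(J_a-J_b)+\Delta f_3(J_a+J_b)+(Df_4\lambda_1+\Delta f_5\lambda_2)(\lambda_2-\lambda_3)+f_6\lambda_1\lambda_3\\
&+\frac{h\lambda_2}{\Delta}\Big[f_7(\lambda_2-\lambda_3)-f_8\lambda_3-\frac{hD\Delta}{3}\Big]\\
&+\Delta f_9\lambda_1+f_{10}\lambda_2-hf_{11}\lambda_3+h\Delta f_{12}+zDh\,\frac{\lambda_2+\lambda_3}{1-x}.
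\end{aligned}\tag{23}
$$

The transcendental functions are

$$
\begin{aligned}
J_a&=-{\rm Li}_2(1-1/a),\qquad J_b=-{\rm Li}_2(1-1/b),\qquad J_0=\int_b^a\frac{du\,\ln u}{u+1-x},\\
T_1&=\lambda_2\Big(\frac{\pi^2}{6}+\frac12\ln a\ln b\Big)+\ln b\,{\rm Li}_2(a)-\ln a\,{\rm Li}_2(b),\\
T_2&=-\int_b^a\frac{d\xi}{\xi}\,{\rm Li}_2\Big(-\frac{h\,\xi}{z(1-\xi)}\Big).
\end{aligned}\tag{24}
$$

We leave the dilogarithmic function $J_0$ and the trilogarithmic function $T_2$ as integrals. The polynomial $F$ is $F(u)=\int_0^udw\,g\big(w(x-w)\big)$, where

$$
g(s)=-3z-z^2-\tfrac12(8-7z+3z^2)x+(5-z)x^2+2x^3-\tfrac32D(6+5x)\,s-6(2+x)\,s^2 .\tag{25}
$$

The remaining polynomials are

$$
\begin{aligned}
12f_1&=3-69z+18z^2-6(3-14z-z^2)x+3(1+3z)x^2+12x^3,\\
12f_2&=2+60z-69z^2+87z^3-24z(1+6z)x+3(3+49z)x^2-16x^3,\\
12f_3&=92z-60z^2+3(1+7z)x-8x^2,\\
12f_4&=-1-148z+5z^2+48zx,\\
12f_5&=-92z+60z^2+3(1-z)x-4x^2,\\
12f_6&=3-93z-6z^2-6(1-18z+z^2)x-3(1-9z)x^2+6x^3,\\
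12f_7&=10z+56z^2-2z^3-(1-14z-3z^2)x-(1+15z)x^2-4x^3,\\
4f_8&=2-16z-2z^2-(3+6z-z^2)x+(5-z)x^2+2x^3,\\
720f_9&=-126+1432z+2310z^2+(2079-4911z)x+(854+234z)x^2-180x^3-72x^4,\\
720f_{10}&=-13866z-9552z^2+2810z^3-(246-5376z+1194z^2)x\\
&\quad+(3639+501z-684z^2)x^2-(586-810z)x^3-(180-144z)x^4-72x^5,\\
360f_{11}&=-395-3250z+1405z^2-(269-2269z)x+(82+342z)x^2-252x^3-72x^4,\\
360f_{12}&=641-1505z+360(1-z)x+504x^2+144x^3 .
\end{aligned}\tag{26}
$$

The last term of (23) is regular at $x=1$, where $\lambda_2+\lambda_3$ vanishes.

Two limits test the integration. At $x=1+z$ the phase space closes and $I$ must vanish. At threshold $q$ is proportional to $p$, and the integrand vanishes by (15). Since $I$ is odd in Δ, it must then start at order $\Delta^3$, so that $G_6\propto\beta$. Both conditions require cancellations between many terms of (23). We checked them identically in $y$ for the terms of weight two and three, and at sample values of $y$ for the others.

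Rescattering conserves CP, and the triple product multiplying $G_6$ is odd under reversal of the momenta. Our contribution therefore changes sign for $\mu^+$ decay. A contribution from T-violating couplings keeps its sign (the rule quoted in [1]), so the two can be separated in principle.

## 6 The $m_e\to0$ limit and the threshold region

At fixed $x$ and $y\to0$ we have $a\to x$ and $b\to y^2/x$. Put

$$
L=\ln\frac{x^2}{y^2},\qquad l=\ln x,\qquad\bar l=\ln(1-x).
$$

Up to terms of order $y^2\ln^3y$, Eq. (23) becomes

$$
\begin{aligned}
I_0={}&-\frac{(1-x)(1+x+4x^2)}{12}\big[L^2+2{\rm Li}_2(x)\big]\\
&+L\Big[\frac{x^2(3-4x)}{6}\,l-\frac{(1-x)(1-x+2x^2)}{2x}\,\bar l-\frac{(1-x)(2-x-12x^2)}{6}\Big]\\
&+\frac{x^2}{60}(270-290x-45x^2+24x^3+12x^4)\Big[\frac{\pi^2}{6}+\frac{l^2}{2}-{\rm Li}_2(x)\Big]\\
&-\frac{1-x}{20}(17-37x+53x^2+3x^3-12x^4-4x^5)\Big[{\rm Li}_2(x)+l\bar l+\frac{\bar l^2}{2}\Big]\\
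&+\frac{(1-2x)(1-3x^2)}{2}\,l\bar l-\frac{x}{360}(126-2079x-854x^2+180x^3+72x^4)\,l\\
&+\frac{1-x}{360}\Big[(395+269x-82x^2+252x^3+72x^4)\,\bar l+x(641+360x+504x^2+144x^3)\Big].
\end{aligned}\tag{27}
$$

In particular $G_6$ is not zero. Its leading term is

$$
G_6\simeq\frac{\alpha^2}{24\pi}\,y\,\frac{(1-x)(1+x+4x^2)}{x^2}\,\ln^2\frac{x^2}{y^2}.\tag{28}
$$

The threshold region is the limit $y\to0$ at fixed β. There the terms $f_2(J_a-J_b)$ and $Df_4\lambda_1\lambda_2$ cancel, and only the fourth line of (23) survives. Up to terms of order $x$ times logarithms,

$$
I_{\rm th}=\frac{\lambda_2}{6}\Big(1-\frac{\lambda_2}{2\beta}\Big),\qquad G_6=\frac{\alpha^2}{24\pi}\,\frac{y\,\lambda_2(\lambda_2-2\beta)}{\beta^3x^2}.\tag{29}
$$

The two limits match: for $y\ll x\ll1$ both give $-L^2/12+L/6$.

In the threshold region $G_1\simeq3x+5\alpha\lambda_2/(12\pi\beta x)$. We consider events with a single charged lepton, since soft pairs would add to $G_1$ here. For $P=1$ and $\theta_P=\pi/2$,

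$$
P^N=\frac{\alpha}{10}\,\frac{y\,(\lambda_2-2\beta)}{\beta^2x}\Big[1+\frac{36\pi\beta x^2}{5\alpha\lambda_2}\Big]^{-1}.\tag{30}
$$

Because $y/x=\frac12\sqrt{1-\beta^2}$, the polarization is of order α without chiral suppression whenever $y^2\lesssim\alpha/\pi$. For $\tau\to e$, Eq. (30) has a maximum of $0.031\,\alpha=2.3\times10^{-4}$ at $E_e\approx2.6\,m_e$. For $\mu\to e$ the maximum is about $1.6\times10^{-4}$, at $E_e\approx1$ MeV.

We next integrate the spectrum:

$$
\hat G_6=\int dx\,\beta x\,G_6=-\frac{\alpha^2y}{2\pi}\int\frac{dx}{\Delta}\,I .
$$

Both regions contribute. We split the range at a point $x_0$ with $y\ll x_0\ll1$ and use $dx/\Delta=d\lambda_2/2$. With $\Lambda=\ln(1/y)$, and up to terms that vanish with $y$,

$$
\int\frac{dx}{\Delta}\,I=\frac12\int_0^{2\Lambda}d\lambda_2\,I_{\rm th}+\int_0^1\frac{dx}{x}\Big(I_0+\frac{L^2}{12}-\frac L6\Big).\tag{31}
$$

The first integral is $-\Lambda^3/9+\Lambda^2/6-\zeta(3)/6$. In the second, the terms with $L^2$, $L^1$ and $L^0$ give, respectively,

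$$
-\frac{\Lambda^2}{18}+\frac{11\Lambda}{54}-\frac{49}{324},\qquad
\Big(\frac{421}{108}-\frac{\pi^2}{3}\Big)\Lambda+2\zeta(3)+\frac{\pi^2}{6}-\frac{350}{81},\qquad
\frac{29771}{12960}-\frac{\pi^2}{16}-\frac{133}{60}\zeta(3).
$$

Hence

$$
\hat G_6=\frac{\alpha^2}{\pi}\,y\Big[\frac{\Lambda^3}{18}-\frac{\Lambda^2}{18}-\Big(\frac{443}{216}-\frac{\pi^2}{6}\Big)\Lambda+\frac{28189}{25920}-\frac{5\pi^2}{96}+\frac{23}{120}\zeta(3)+o(1)\Big].\tag{32}
$$

Table 1 lists values obtained by substituting the lepton masses into (27) and (32).

| | $x=1/4$ | $x=1/2$ | $x=3/4$ | average |
|---|---|---|---|---|
| $\mu\to e$ | $4.4\times10^{-6}$ | $9.2\times10^{-7}$ | $2.8\times10^{-7}$ | $9\times10^{-7}$ |
| $\tau\to e$ | $8.9\times10^{-7}$ | $1.7\times10^{-7}$ | $5.2\times10^{-8}$ | $2.3\times10^{-7}$ |

**Table 1:** The QED contribution to $P^N$ for $P=1$ and $\theta_P=\pi/2$, normalized to the Born rate. The average is $\hat G_6/\hat G_1\simeq2\hat G_6$.

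For $\tau\to\mu$ the mass corrections matter. At $x=1/2$ the exact formula (23) gives $I=-0.71$, while (27) gives $-0.77$. The exact value corresponds to $P^N=1.5\times10^{-6}$. The weak contribution of [8] scales with $G_F$ times the product of the two lepton masses, so it is relatively more important in this channel and would have to be added.

## 7 Summary and conclusions

We have shown that the T-odd spectrum function of leptonic μ- and τ-decays is nonzero in QED, and have calculated its leading, O(α²), term for arbitrary lepton masses. The vanishing stated in [1] holds through O(α). The argument of [8] applies to the non-radiative channel only. Together with the results of [1], Eqs. (16) and (23) give all six spectrum functions with full mass dependence, each at least to its first nonvanishing order.

In muon decay the average normal polarization is $9\times10^{-7}$. This exceeds the weak rescattering contribution by four orders of magnitude, and is thus the dominant Standard Model effect. It remains four orders of magnitude below the present experimental error, so existing limits on T violation are unaffected. Near threshold the polarization is of order α and reaches about $2\times10^{-4}$.

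## Appendix A

We list the contributions of the helicity pairs $(i,j)$ to (18) and (19). They follow from multiplying the matrices (9)–(13) and using

$$
\rho'=c^2\rho+tp_1-Z_1,\qquad\tau=c^2\sigma+zt/\sigma,\qquad|c\rho-rd|^2=\rho\rho'-t .
$$

The tree factors $\big({\rm Tr}\,Y_pQ,\ {\rm Tr}\,Y_qQ\big)$ are $S\,(D+Q^2,\ x-2z)$ for $i=+$ and $S\,(2-x,\ D-Q^2)$ for $i=-$. With $\Phi=Z_2/\rho'-Z_1$ and $R=\tau\rho-\sigma\rho'$,

$$
\begin{aligned}
\rho(H_Q^{++}+H_Q^{--})={}&D\Big[-2\sigma tr^2c^2+Z_1\Big(\sigma(\sigma-\rho')-\frac{ts\rho}{\sigma}\Big)\Big]\\
&+\frac{tZ_1}{2}\Big[(D+Q^2)\Big(z+\frac{\sigma D}{\rho'}\Big)+D-Q^2\Big],\\
\rho(H_Q^{+-}+H_Q^{-+})={}&\frac t2\Big[(D-Q^2)\Big(\Phi+\frac{z(\rho'-\sigma)Z_2}{\sigma\rho'}\Big)-z(D+Q^2)\Big(Z_1-\frac{Z_2}{\sigma}\Big)\Big],
\end{aligned}\tag{A1}
$$

$$
\begin{aligned}
\rho H_g^{--}={}&Z_1\Big[z\rho'+\frac{\sigma^2}{\rho'}-\frac{v(\sigma+\tau)}{2}\Big],\\
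\rho H_g^{++}={}&\frac{\sigma}{\rho'}\Big[-\tau Z_1+\frac t2(2c^2\rho-Z_1)\Big(\tau-x+\frac{2z\rho}{\sigma}\Big)\Big]+\sigma c^2\Big[Z_2+t\Big(x-\frac{2z\rho}{\sigma}-\sigma\Big)\Big]\\
&+Z_1\big[\sigma(x-\rho'-\tau)+z(t-\rho')\big],\\
\rho H_g^{+-}={}&-z(\rho'-\sigma)\Phi+\frac{zt}{\sigma}(Z_2-R),\\
\rho H_g^{-+}={}&-\Big(\Phi+\frac{\rho t^2}{\sigma\rho'}\Big)\Big[z(\rho-\rho')-\frac{xt}{2}\Big]-\Big(z+\frac t2\Big)\Big[\frac{\tau Z_2}{\rho'}-\sigma Z_1-\rho\Phi+\frac{\rho tR}{\sigma\rho'}\Big].
\end{aligned}\tag{A2}
$$

## Appendix B

Write $I=I_U+I_W$ for the two lines of (22). The derivatives with respect to ζ are generated by $\mathcal O=\sigma\partial_\sigma+\rho\partial_\rho$, under which the measure $d\sigma\,d\rho/\sigma\rho$ is invariant. We can therefore integrate by parts along rays of fixed $\xi=\sigma/\rho\in[b,a]$. A subscript $n$ will denote the part homogeneous of degree $n$ in $(\sigma,\rho)$.

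**The terms $U$.** Let $K_\pm$ be the roots of $u^2-vu+s$. They map (5) to a rectangle, with $d\sigma\,d\rho=(K_+-K_-)\,dK_+dK_-$. Define

$$
\mathcal K[f]=\int_a^1dK_+\int_b^adK_-\,f\,\ln\frac{K_+}{K_-}.
$$

Integration by parts gives

$$
I_U=\frac{\lambda_2}{\Delta}\int\frac{d\sigma\,d\rho}{\sigma\rho}(U_0+U_1+U_2)-\mathcal K[w]+I_{\rm bd},\tag{B1}
$$

$$
w=\frac1{\sigma\rho}\sum_n\Big[U_0+(n+1)U_1+\tfrac12(n+1)(n+2)U_2\Big]_n .
$$

The first term of (B1) is the fourth line of (23). The boundary term is the integral of $(U_1+U_2+\frac12\mathcal OU_2)\,\ell(1)\,d\xi/\xi$ along $Q^2=0$. On that edge $\sigma=u-z$ and $\rho=u+1-x$ with $b\le u\le a$. With $J_1=\int_b^adu\,\ln u/(u-z)=J_b-J_a+\lambda_1(\lambda_2-\lambda_3)$,

$$
I_{\rm bd}=\frac h2\Big\{D(1+3z)J_1-\big[D(3+z)-4h+h^2\big]J_0+h\,(a\ln a-b\ln b-\Delta)\Big\}.\tag{B2}
$$

With $\pi_n=K_+^n+K_-^n$, partial fractions give

$$
\begin{aligned}
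w={}&\frac1\sigma\Big\{z[7D+(5-z)x]+\big[5z^2-9z+\tfrac12(9z-1)x\big]\pi_1+\big[\tfrac12(3-19z)+2x\big]\pi_2-4\pi_3\Big\}+\frac{g(s)}{\rho}\\
&+2-\tfrac{13}{2}z-\tfrac32z^2+(12-2z)x+2x^2+(x+6z-10)v+\tfrac12(43+21z)s+8\pi_2+2sv-6s^2 .
\end{aligned}\tag{B3}
$$

The second line is a polynomial in $K_\pm$ and is integrated term by term. Expanding $1/\sigma$ as a geometric series in $z/s$ gives $\mathcal K[1/\sigma]=T_1$.

For the other terms with $1/\sigma$ we integrate first at fixed $s$. The primitive is $\big[(K_+^n-K_-^n)\ln(K_+/K_-)-2\pi_n/n\big]/n$. With $h_n=(1-a^n)(1-b^n)$, the remaining integrals along the edges give

$$
\begin{aligned}
n\,\mathcal K[\pi_n/\sigma]={}&(a^n-b^n)\big[J_a+J_b-\lambda_2(\lambda_2-\lambda_3)\big]-(1-z^n)J_1-\frac{2h_n}{n}(\lambda_2-\lambda_3)\\
&+\sum_{j=1}^n\Big\{\frac{b^{n-j}(1+a^n)-a^n-b^n}{j}\ln a\\
&\qquad-\Big(\frac1{j^2}+\frac2{nj}\Big)(a^{n-j}-a^n+a^nb^{n-j})-(a\leftrightarrow b)\Big\}.
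\end{aligned}\tag{B4}
$$

For the terms with $1/\rho$ we integrate first at fixed $v$. With $F_n(u)=\int_0^udu'\,[u'(x-u')]^n$,

$$
\mathcal K[s^n/\rho]=F_n(a)(J_a+\lambda_3\ln a)-F_n(b)(J_b-\lambda_3\ln b)+F_n(x-1)J_0+e_n ,\tag{B5}
$$

where $e_0=0$ and

$$
\begin{aligned}
6e_1={}&\big\{(z+zx-2a-a^2)\ln a-(a\leftrightarrow b)\big\}+hx\lambda_3+2h\Delta,\\
60e_2={}&\Big\{\big[12a-24a^2-a^3-2a^4+z(7a+2b-18-8a^2+2b^2+2a^3+2b^3)\\
&\quad+z^2(8+9x)\big]\ln a-(a\leftrightarrow b)\Big\}\\
&+hx(2x^2+3x-3+3z)\lambda_3+h\Delta(4x^2+6x-12+15z).
\end{aligned}
$$

**The terms $W$.** Let $\Psi_n=\int_0^1d\zeta\,\zeta^{n-1}\ln(1+\zeta\sigma/z)$. These integrals are elementary except for $\Psi_0=-{\rm Li}_2(-\sigma/z)$. Integration along the rays gives

$$
I_W=\int_b^a\frac{d\xi}{\xi}\sum_n\Big\{[W_0]_n\big[(n+1)\Psi_n-\psi\big]+[W_1]_n\Big[\frac{(n+1)(n+2)}{2}\Psi_n-\frac{n+3}{2}\psi+\frac{\sigma}{2s}\Big]\Big\},\tag{B6}
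$$

evaluated at $\sigma=h\xi/(1-\xi)$ and $\rho=\sigma+h$. The product of $\Psi_0$ with the constant term of $r^2=x/\xi-z/\xi^2-1$ produces $T_2$. All other terms reduce to logarithms and dilogarithms:

$$
\begin{aligned}
I_W={}&(2x-1-3z)\Big[2zT_2-\frac{x\Delta}{2}(J_a+J_b)\Big]+(f_2+Df_4)(J_a-J_b)+f_6(J_0+\lambda_1\lambda_3)+zDh\,\frac{\lambda_2+\lambda_3}{1-x}\\
&+\frac1{144}\Big\{\big[10-1104z-426z^2-(12+1452z+456z^2)x+(237+1239z)x^2-68x^3\big]\lambda_2\\
&\qquad+\big[112z+456z^2+(99-1239z)x+68x^2\big]\Delta\lambda_1\\
&\qquad+\big[138-1740z+66z^2-(42+150z)x-240x^2\big]h\lambda_3+(34+1382z+156x)\,h\Delta\Big\}.
\end{aligned}\tag{B7}
$$

Adding (B1) and (B7), and writing $\ln a=(\lambda_1+\lambda_2)/2$ and $\ln b=(\lambda_1-\lambda_2)/2$ in the single logarithms, yields (23).
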